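\documentclass[a4paper, 12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,bm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{The Duality of Generalized Principal Subspaces and Orders of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of Kawasetsu's duality theorem for generalized principal subspaces is given.
In suitable coordinates on the Fock space, a generalized principal subspace is cut out by upper bounds on the degrees of polynomials.
The same degrees are read off from the orders of the poles of the vertex operators attached to the dual basis.
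Only the defining formulas of the vertex operators are used.
As an application, the commutants of principal subspaces are written in these coordinates.
\end{abstract}

\begin{keyword}
\texttt{generalized vertex algebras, principal subspaces, dual lattices, commutants.}
\end{keyword}

\end{frontmatter}

\section{Introduction}

The {\it principal subspaces} go back to Feigin and Stoyanovsky \cite{SF}, who attached them to standard modules over affine Lie algebras.
For an integral lattice $L$ with a basis $B$, Milas and Penn \cite{MP} studied the subalgebra $W_L$ of the lattice vertex superalgebra $V_L$ generated by the vectors $e^\beta$ ($\beta\in B$).
These subalgebras realize the free vertex superalgebras \cite{R}.
Kawasetsu \cite{K1} removed the integrality assumption by working with {\it generalized vertex algebras} ({\it GVAs}) \cite{DL,BK}, and called $W_L$ a {\it generalized principal subspace}.

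The main result of \cite{K1} is a {\it duality} between the subspaces attached to a non-degenerate lattice $L$ and to its dual lattice $L^\circ$ \cite[Theorem 7.2]{K1}:
\[
W_L=\{v\in V_L \mid s(n)v=0 \mbox{ for all } s\in W_{L^\circ} \mbox{ and } n>-1\}.
\]
It is the starting point of the study of the $A_1$ commutant in \cite{K2}.

The proof in \cite{K1}, which is the only one we know of, has four steps.
First, a combinatorial spanning set is obtained from the locality relations by nested inductions.
Second, its linear independence is shown by extending Georgiev's method \cite{G}.
Third, the resulting character formula shows that the modules $W_L\cdot e^\mu$ ($\mu\in L$) exhaust $V_L$.
Finally, an invariant vector is moved down this filtration by means of the combinatorial bases.

In this paper, we prove the theorem in the same generality without any of these steps.
Write $B=\{\beta_1,\ldots,\beta_l\}$, and take as coordinates on the Fock space the coefficients $u_{i,n}$ of $\exp(\sum_{n\geq1}\beta_i(-n)y^n/n)$.
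Let $\deg_i f$ be the degree of a polynomial $f$ in $u_{i,1},u_{i,2},\ldots$.
For $\alpha=\sum_i k_i\beta_i\in L$, we show that each of the two sides of the duality contains $fe^\alpha$ exactly when
\[
\deg_i f\leq k_i \qquad (i=1,\ldots,l).
\]
The key observation is that the vertex operator of the $i$-th dual basis vector acts on $f$ through the substitution $u_{i,n}\mapsto u_{i,n}-z^{-1}u_{i,n-1}$, so that the order of its pole measures $\deg_i f$ (see Lemma \ref{lem:pole}).

Several ingredients are taken from earlier work.
Lemma \ref{lem:product} is the usual normal ordering calculation (cf.\ \cite{FLM,DL}), and the division by its scalar factor in Proposition \ref{prop:poly} is a device used in \cite[Section 3.2]{BK}.
The closest antecedent of that proposition is due to Cai and Jing \cite{CJ}, who in rank one expanded products of modes triangularly in products of such coordinates.
Related descriptions use Jack polynomials \cite{FF} or, on the dual side, symmetric polynomials in finitely many variables \cite{SF,DM}.
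The substitution above is the annihilation part of Bernstein's operator \cite[I.5, Example 29]{Mac}, and the idea of testing vectors against the vertex operators of the dual basis is already in \cite{G,K1}.
Our contribution is to deduce the duality by comparing degrees with orders of poles.

In section 2, we recall the lattice GVAs and derive a product formula.
In section 3, we describe $W_L$ by degrees, prove the duality theorem and apply it to commutants.

\subsection*{Notations.}
We work over $\mathbb{C}$; the arguments are unchanged if the coefficients are extended to a larger field.
For $N\in\mathbb{C}$, the powers $(z+x)^N$, $(z-y)^N$ and $(z+x-y)^N$ are expanded in non-negative powers of $x$ and $y$.

\section{Preliminaries on lattice generalized vertex algebras}

\subsection{The vertex operators}

We recall the GVA $V_{\mathfrak{h}}$ of \cite{BK} (cf.\ \cite{DL}).
Fix a finite-dimensional vector space $\mathfrak{h}$, a symmetric bilinear form $(\cdot|\cdot)$ on it, and a normalized $2$-cocycle $\varepsilon:\mathfrak{h}\times\mathfrak{h}\rightarrow\mathbb{C}^\times$.
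Let $M(1)$ be the symmetric algebra on the vectors $h(-n)=h\otimes t^{-n}$ ($h\in\mathfrak{h}$, $n\geq1$), and set
\[
V_{\mathfrak{h}}=\bigoplus_{\alpha\in\mathfrak{h}}M(1)e^\alpha,\qquad |0\rangle=e^0 .
\]
On the summand $M(1)e^\alpha$ and for $n\geq1$, the operator $h(-n)$ is multiplication, $h(0)$ is the scalar $(h|\alpha)$, and $h(n)$ is the derivation of $M(1)$ sending $h'(-m)$ to $n\delta_{m,n}(h|h')$.
Put $h(z)=\sum_{n\in\mathbb{Z}}h(n)z^{-n-1}$ and
\[
E_\alpha(z)=\exp\Bigl(\sum_{n\geq1}\frac{\alpha(-n)}{n}z^{n}\Bigr),\qquad
S_\alpha(z)=\exp\Bigl(-\sum_{n\geq1}\frac{\alpha(n)}{n}z^{-n}\Bigr).
\]
The vertex operators $Y(v,z)=\sum_{n\in\mathbb{C}}v(n)z^{-n-1}$ are defined by
\begin{equation}\label{eqn:Y}
Y(e^\alpha,z)fe^\beta=\varepsilon(\alpha,\beta)\,z^{(\alpha|\beta)}E_\alpha(z)\bigl(S_\alpha(z)f\bigr)e^{\alpha+\beta}
\qquad (f\in M(1))
\end{equation}
and
\begin{equation}\label{eqn:Ygen}
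Y\Bigl(\prod_{j}h_j(-n_j)\,e^\alpha,z\Bigr)
={:}\prod_{j}\frac{\partial_z^{\,n_j-1}h_j(z)}{(n_j-1)!}\,Y(e^\alpha,z){:}\,.
\end{equation}
The normal ordering puts $h_j(n)$ to the left of $Y(e^\alpha,z)$ if $n<0$ and to the right if $n\geq0$.
The translation operator is $Tv=v(-2)|0\rangle$.
For a subset $L\subset\mathfrak{h}$, we write $V_L=\bigoplus_{\alpha\in L}M(1)e^\alpha$.

Being the exponential of a derivation, $S_\alpha(z)$ is an algebra homomorphism $M(1)\rightarrow M(1)[z^{-1}]$.
It sends $h(-n)$ to $h(-n)-(\alpha|h)z^{-n}$, and therefore
\begin{equation}\label{eqn:SE}
S_\alpha(z)\bigl(E_\beta(y)\bigr)=(1-y/z)^{(\alpha|\beta)}E_\beta(y).
\end{equation}

\subsection{A product formula}

For a finite, possibly empty, sequence $\bm{a}=(a_1,\ldots,a_r)$ in $\mathfrak{h}$, put $|\bm{a}|=a_1+\cdots+a_r$ and
\[
\Phi_{\bm{a}}(\bm{x})=E_{a_1}(x_1)\cdots E_{a_r}(x_r)\,e^{|\bm{a}|}\in V_{\mathfrak{h}}[[x_1,\ldots,x_r]].
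\]
Let $\bm{b}=(b_1,\ldots,b_m)$ be a second sequence, with variables $\bm{y}=(y_1,\ldots,y_m)$.
We write $(\bm{a},\bm{b})$ for the concatenation and $z+\bm{x}$ for $(z+x_1,\ldots,z+x_r)$.

\begin{lem}\label{lem:product}
As power series in $\bm{x}$ and $\bm{y}$,
\begin{equation}\label{eqn:product}
Y(\Phi_{\bm{a}}(\bm{x}),z)\,\Phi_{\bm{b}}(\bm{y})
=\varepsilon(|\bm{a}|,|\bm{b}|)\prod_{p,q}(z+x_p-y_q)^{(a_p|b_q)}\,
\Phi_{(\bm{a},\bm{b})}(z+\bm{x},\bm{y}).
\end{equation}
\end{lem}

\begin{proof}
Rule (\ref{eqn:Ygen}) replaces the exponent $\sum_{n\geq1}a(-n)x^n/n$ of $E_a(x)$ by
\[
\sum_{n\geq1}\frac{x^n}{n!}\,\partial_z^{\,n-1}a(z)
=a(0)\log\Bigl(1+\frac{x}{z}\Bigr)-\sum_{n\neq0}\frac{a(n)}{n}\bigl((z+x)^{-n}-z^{-n}\bigr),
\]
where the equality is Taylor's formula.
So a factor $E_a(x)$ of $\Phi_{\bm{a}}(\bm{x})$ contributes $E_a(z+x)E_a(z)^{-1}$ to the left of $Y(e^{|\bm{a}|},z)$, and $S_a(z)^{-1}S_a(z+x)(1+x/z)^{a(0)}$ to the right.
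Since $E_{|\bm{a}|}=\prod_pE_{a_p}$ and $S_{|\bm{a}|}=\prod_pS_{a_p}$, eq.\ (\ref{eqn:Y}) gives
\begin{align*}
Y(\Phi_{\bm{a}}(\bm{x}),z)fe^\beta
={}&\varepsilon(|\bm{a}|,\beta)\prod_p(z+x_p)^{(a_p|\beta)}E_{a_p}(z+x_p)\\
&\quad\cdot\Bigl(\prod_pS_{a_p}(z+x_p)\,f\Bigr)e^{|\bm{a}|+\beta}.
\end{align*}
Take $f=\prod_qE_{b_q}(y_q)$ and $\beta=|\bm{b}|$, and apply (\ref{eqn:SE}).
\end{proof}

\section{The generalized principal subspaces}

Let $B=\{\beta_1,\ldots,\beta_l\}$ be a basis of $\mathfrak{h}$ and $L$ its $\mathbb{Z}$-span.
The form may take arbitrary complex values on $L$.

\begin{dfn}(\cite{K1})
The {\it generalized principal subspace} $W_L=W_L(B)$ is the smallest subspace of $V_L$ which contains $|0\rangle,e^{\beta_1},\ldots,e^{\beta_l}$ and is closed under $T$ and under the products $(v,w)\mapsto v(n)w$ ($n\in\mathbb{C}$).
\end{dfn}

\subsection{Description by degrees}

Define $u_{i,n}\in M(1)$ by
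\[
E_{\beta_i}(y)=\sum_{n\geq0}u_{i,n}y^n,\qquad\mbox{so that } u_{i,0}=1.
\]
For $n\geq1$, the difference $u_{i,n}-\beta_i(-n)/n$ is a polynomial in the $\beta_i(-m)$ with $m<n$.
Hence $M(1)$ is the polynomial ring in the independent variables $u_{i,n}$ ($1\leq i\leq l$, $n\geq1$).
Let $\deg_i f$ denote the total degree of $f\in M(1)$ in $u_{i,1},u_{i,2},\ldots$, each of these variables having degree one.
We put $\deg_i0=-\infty$ and set
\[
U_L=\bigoplus_{\alpha=k_1\beta_1+\cdots+k_l\beta_l\in L}
\{fe^\alpha\mid \deg_if\leq k_i \mbox{ for } i=1,\ldots,l\}.
\]
A summand is zero if some $k_i$ is negative.

Suppose that $\bm{b}$ is a sequence in $B$ in which each $\beta_i$ occurs $k_i$ times.
Since $u_{i,0}=1$, the coefficients of $\Phi_{\bm{b}}(\bm{y})$ are exactly the vectors $fe^{|\bm{b}|}$, where $f$ is a monomial in the $u_{i,n}$ with $\deg_if\leq k_i$ for all $i$.
Thus {\it $U_L$ is spanned by the coefficients of the series $\Phi_{\bm{b}}(\bm{y})$, where $\bm{b}$ runs over the finite sequences in $B$.}

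\begin{prop}\label{prop:poly}
$W_L=U_L$.
\end{prop}

\begin{proof}
If $\bm{a}$ and $\bm{b}$ are sequences in $B$, every coefficient on the right of (\ref{eqn:product}) lies in $U_L$.
So $U_L$ is closed under all products.
It contains $|0\rangle$, hence is closed under $T$, and it contains each $e^{\beta_i}$.
Therefore $W_L\subset U_L$.

Conversely, we show by induction on the length of $\bm{b}$ that the coefficients of $\Phi_{\bm{b}}(\bm{y})$ lie in $W_L$.
The empty sequence gives $|0\rangle$.
For $a\in B$, take $\bm{a}=(a)$ and $x_1=0$ in (\ref{eqn:product}), and divide by the scalar factor, which is invertible as a power series in $\bm{y}$:
\[
\Phi_{(a,\bm{b})}(z,\bm{y})
=\varepsilon(a,|\bm{b}|)^{-1}\prod_q(z-y_q)^{-(a|b_q)}\cdot Y(e^a,z)\,\Phi_{\bm{b}}(\bm{y}).
\]
On the right, the coefficient of a monomial in $\bm{y}$ is a finite linear combination of series $z^NY(e^a,z)v$, with $N\in\mathbb{C}$ and $v$ a coefficient of $\Phi_{\bm{b}}(\bm{y})$.
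By the induction hypothesis, these series have their coefficients in $W_L$.
\end{proof}

\subsection{The duality theorem}

From now on, the form $(\cdot|\cdot)$ is non-degenerate.
Let $B^\circ=\{\beta_1^\circ,\ldots,\beta_l^\circ\}$ be the basis with $(\beta_i^\circ|\beta_j)=\delta_{ij}$, and let $L^\circ$ be its $\mathbb{Z}$-span.
Put $G=\{e^{\beta_1^\circ},\ldots,e^{\beta_l^\circ}\}$ and $W_{L^\circ}=W_{L^\circ}(B^\circ)$.

\begin{dfn}(\cite{K1})
For a subset $A\subset V_{L^\circ}$, the {\it invariant subspace} of $A$ inside $V_L$ is
\[
(V_L)^{A_+}=\{v\in V_L\mid s(n)v=0 \mbox{ for all } s\in A \mbox{ and } n>-1\}.
\]
\end{dfn}

Since $(L^\circ|L)\subset\mathbb{Z}$, only integral powers of $z$ occur in $Y(s,z)v$ for $s\in V_{L^\circ}$ and $v\in V_L$.
So $v\in(V_L)^{A_+}$ means that $Y(s,z)v\in V_{\mathfrak{h}}[[z]]$ for all $s\in A$.

\begin{thm}[{\cite[Theorem 7.2]{K1}}]\label{thm:dual}
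$(V_L)^{(W_{L^\circ})_+}=W_L$.
Moreover, this space equals $(V_L)^{G_+}$.
\end{thm}

The proof rests on the following computation.
Let $f$ be a non-zero element of $M(1)$ and $\alpha=k_1\beta_1+\cdots+k_l\beta_l$ an element of $L$.

\begin{lem}\label{lem:pole}
The lowest power of $z$ occurring in $Y(e^{\beta_i^\circ},z)fe^\alpha$ is $z^{k_i-\deg_if}$.
\end{lem}

\begin{proof}
Put $S=S_{\beta_i^\circ}(z)$ and $d=\deg_if$.
By (\ref{eqn:SE}), the homomorphism $S$ fixes $u_{j,n}$ for $j\neq i$, and
\[
S\,u_{i,n}=u_{i,n}-z^{-1}u_{i,n-1}\qquad(n\geq1).
\]
Hence $Sf$ is a polynomial in $z^{-1}$ of degree at most $d$.
Up to the sign $(-1)^d$, its coefficient of $z^{-d}$ is obtained from the terms of $f$ with $\deg_i=d$ by the substitution $u_{i,n}\mapsto u_{i,n-1}$ ($n\geq1$).
This substitution sends distinct monomials with $\deg_i=d$ to distinct monomials: it forgets only the exponent of $u_{i,1}$, which is determined by $d$ and the other exponents.
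So the coefficient of $z^{-d}$ is non-zero.
The lemma now follows from (\ref{eqn:Y}), since $(\beta_i^\circ|\alpha)=k_i$ and $E_{\beta_i^\circ}(z)\in1+zM(1)[[z]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
We check the inclusions
\[
W_L\subset(V_L)^{(W_{L^\circ})_+}\subset(V_L)^{G_+}\subset W_L.
\]
The middle one holds because $G\subset W_{L^\circ}$.

Let $\bm{a}$ be a sequence in $B^\circ$ and $\bm{b}$ a sequence in $B$.
Then every exponent $(a_p|b_q)$ in (\ref{eqn:product}) is $0$ or $1$, so $Y(\Phi_{\bm{a}}(\bm{x}),z)\Phi_{\bm{b}}(\bm{y})$ has no negative powers of $z$.
By Proposition \ref{prop:poly}, applied to $B^\circ$ and to $B$, the coefficients of such series $\Phi_{\bm{a}}$ and $\Phi_{\bm{b}}$ span $W_{L^\circ}$ and $W_L$.
This proves the first inclusion.

Let $v=\sum_\alpha f_\alpha e^\alpha$ belong to $(V_L)^{G_+}$.
For fixed $i$, the series $Y(e^{\beta_i^\circ},z)f_\alpha e^\alpha$ take values in distinct summands $M(1)e^{\alpha+\beta_i^\circ}$, so none of them has a negative power of $z$.
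Lemma \ref{lem:pole} gives $\deg_if_\alpha\leq k_i$ for all $i$, where $\alpha=\sum_jk_j\beta_j$.
Hence $v\in U_L=W_L$, which proves the last inclusion.
\end{proof}

\begin{rem}
The character of $W_L$, which in \cite{K1} precedes the duality, can be read off from Proposition \ref{prop:poly}.
Indeed, $u_{i,n}$ has weight $n$, and the monomials of degree at most $k$ in $u_{i,1},u_{i,2},\ldots$ correspond to the partitions with at most $k$ parts.
So for $\alpha=\sum_ik_i\beta_i$ with all $k_i\geq0$, the space $W_L\cap M(1)e^\alpha$ has graded dimension $q^{(\alpha|\alpha)/2}\prod_{i=1}^l\prod_{n=1}^{k_i}(1-q^n)^{-1}$.
\end{rem}

\subsection{Commutants of principal subspaces}

We finish by recovering the application in \cite[Section 7.2]{K1}, in explicit form.
Consider a simple Lie algebra of type $A$, $D$ or $E$, with simple roots $\alpha_i$, fundamental weights $\lambda_i$, root lattice $Q$ and weight lattice $P$.
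Let $\mathfrak{n}_+$ be the sum of the positive root spaces.
Choose $\varepsilon$ so that $V_Q$ is the usual lattice vertex algebra.
The spaces $V_{Q+\lambda}$ ($\lambda\in P$) realize the level one standard modules, and the current of a suitable root vector $x_{\alpha_i}$ acts as $Y(e^{\alpha_i},z)$ (see \cite{FLM}).
Take $B=\{\lambda_1,\ldots,\lambda_l\}$, so that $L=P$, $B^\circ=\{\alpha_1,\ldots,\alpha_l\}$ and $L^\circ=Q$.

\begin{cor}
For $\lambda\in P$, the space of $\mathfrak{n}_+[t]$-invariants in $V_{Q+\lambda}$ is
\[
W_P\cap V_{Q+\lambda}=\bigoplus_{\mu\in Q+\lambda}\{fe^\mu\mid\deg_if\leq(\alpha_i|\mu)\mbox{ for } i=1,\ldots,l\}.
\]
For $\lambda=0$, this is the commutant of $W_Q$ in $V_Q$.
\end{cor}

\begin{proof}
The elements $x_{\alpha_i}\otimes t^n$ ($n\geq0$) generate $\mathfrak{n}_+[t]$, so the space of invariants is $(V_P)^{G_+}\cap V_{Q+\lambda}$.
The commutant is $(V_P)^{(W_Q)_+}\cap V_Q$.
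Both are computed by Theorem \ref{thm:dual} and Proposition \ref{prop:poly}.
\end{proof}

\end{document}
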